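\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand\E{\mathbb E}
\newcommand\ii{\mathrm{i}}
\newcommand\dd{\,\mathrm{d}}
\newcommand\eps{\varepsilon}
\newcommand\gl{\lambda}
\newcommand\cK{\mathcal K}
\newcommand\one{\mathbf 1}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\begin{document}

\title{Exact Tails for a Quadratic Functional of Random Walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $L_n=\sum_{k=1}^n S_k^2/k^2$, where $S_k$ is a random walk whose steps $\xi$ have mean zero and variance one. For the simple walk, Janson, Sen and Spencer showed that the tail of $L_n$ at $c\ln n$ is $n^{-K(c)+o(1)}$. We determine this tail up to a factor $1+o(1)$. In the lower tail we do so for every step distribution; the answer is a constant times $n^{-K(c)}/\sqrt{\ln n}$ if and only if $\E\,\xi^2\ln^+|\xi|<\infty$. In the upper tail the same formula holds up to a critical value of $c$, which is infinite for the simple walk, and beyond which even the exponent $K(c)$ is wrong. Finally, for the simple walk, one formula gives the logarithm of every tail probability that tends to zero subexponentially.
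\end{abstract}

\maketitle

\section{Model and Summary of Results}\label{sec:model}

Let $\xi,\xi_1,\xi_2,\dots$ be i.i.d.\ with $\E\xi=0$ and $\E\xi^2=1$, and put
\begin{equation}
S_k=\xi_1+\dots+\xi_k,\qquad L_n=\sum_{k=1}^n\frac{S_k^2}{k^2}.
\end{equation}
The \emph{simple walk} is the case $\xi=\pm1$. Since $\E L_n=\ln n+O(1)$, we define the tail of $L_n$ at $x$ by
\[
P_n(x)=\begin{cases}\Pr[L_n\le x],&x\le\ln n,\\ \Pr[L_n\ge x],&x>\ln n.\end{cases}
\]
Janson, Sen and Spencer \cite{JSS} met $L_n$ in their study of a preferential attachment urn that stays balanced. For the simple walk and fixed $c>0$ they proved
\begin{equation}\label{jss}
P_n(c\ln n)=n^{-K(c)+o(1)},\qquad K(c)=\frac{(1-c)^2}{8c}.
\end{equation}
(The lower tail is their Theorem 1.1, and the upper tail is in their \S8.)

Our first aim is to remove the $o(1)$ from the exponent. For $\Re z>-1/8$ and $c>0$ set
\begin{equation}
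\rho(z)=\sqrt{1+8z},\qquad a(z)=\frac{\rho(z)-1}4,\qquad \gl_c=\frac{1-c^2}{8c^2}.
\end{equation}
Then $2a(z)^2+a(z)=z$, $a'(\gl_c)=c$ and $a''(\gl_c)=-4c^3$. The function $a(\gl)-c\gl$ has maximum $K(c)$, attained at $\gl_c$. We write $Z_n(z)=\E e^{-zL_n}$, and $\Phi$ for the standard normal distribution function.

\begin{theorem}\label{T1}
For the simple walk, the limit
\begin{equation}\label{Psi}
\Psi(\gl)=\lim_{n\to\infty}n^{a(\gl)}Z_n(\gl)
\end{equation}
exists, and is positive and analytic, for $\gl>-1/8$. For every fixed positive $c\ne1$,
\begin{equation}\label{exact}
P_n(c\ln n)\sim\frac{\sqrt{8c/\pi}}{|1-c^2|}\,\Psi(\gl_c)\,\frac{n^{-K(c)}}{\sqrt{\ln n}}.
\end{equation}
More generally, uniformly for $c$ in compact subsets of $(0,\infty)$,
\begin{equation}\label{unif}
P_n(c\ln n)\sim\frac{2\Psi(\gl_c)}{1+c}\,\Phi\Bigl(-\sqrt{2K(c)\ln n}\Bigr).
\end{equation}
\end{theorem}

In the lower tail we need no further assumption on the steps, provided we keep track of the truncated variance. Define
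\begin{gather*}
v(s)=\E[\xi^2;\,\xi^2\le s],\qquad A_n(z)=\int_1^n a\bigl(zv(s)\bigr)\frac{\dd s}s,\\
J_n(c)=\max_{\gl\ge0}\bigl(A_n(\gl)-\gl c\ln n\bigr),\\
D_n=\int_1^n\bigl(1-v(s)\bigr)\frac{\dd s}s=\E\bigl[\xi^2\ln^+\min(\xi^2,n)\bigr].
\end{gather*}

\begin{theorem}\label{T2}
For every step distribution with mean $0$ and variance $1$, the limit $\widetilde\Psi(\gl)=\lim e^{A_n(\gl)}Z_n(\gl)$ exists and is positive for $\gl>0$. Uniformly for $c$ in compact subsets of $(0,1)$,
\begin{equation}\label{general}
\Pr[L_n\le c\ln n]\sim\frac{\sqrt{8c/\pi}}{1-c^2}\,\widetilde\Psi(\gl_c)\,\frac{e^{-J_n(c)}}{\sqrt{\ln n}}.
\end{equation}
If $\E\,\xi^2\ln^+|\xi|<\infty$, then \eqref{Psi} and \eqref{exact} hold for $\gl>0$ and $c<1$. Otherwise $D_n\to\infty$, and
\begin{equation}\label{slow}
\Pr[L_n\le c\ln n]=\frac{n^{-K(c)}}{\sqrt{\ln n}}\exp\Bigl(\Bigl(\frac{1-c^2}{8c}+o(1)\Bigr)D_n\Bigr).
\end{equation}
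In both cases \eqref{jss} holds, locally uniformly in $c\in(0,1)$.
\end{theorem}

The two moment assumptions cannot be dropped. With infinite variance or non-zero mean, the lower tail is smaller than every power of $n$; see Theorem \ref{Tnec}.

The upper tail is less universal. Let
\begin{equation}
\tau=\sup\bigl\{t\in[0,\tfrac18]:\ \E e^{tL_n}=O(n^C)\text{ for some }C\bigr\},
\end{equation}
and $c_*=(1-8\tau)^{-1/2}\in[1,\infty]$.

\begin{theorem}\label{T3}
\textup{(i)} If $\E e^{u\xi}\le e^{\kappa u^2/2}$ for all real $u$, then $\tau\ge1/(8\kappa)$.

\textup{(ii)} If $\tau>0$, then the conclusions of Theorem \ref{T1} hold, with $\gl$ restricted to $(-\tau,\infty)$ and $c$ to $(0,c_*)$.

\textup{(iii)} If $c>c_*$, then
\begin{equation}\label{beyond}
\limsup_{n\to\infty}\frac{\ln\Pr[L_n\ge c\ln n]}{\ln n}=-K(c_*)-\tau(c-c_*)>-K(c).
\end{equation}
\end{theorem}

For the simple walk, and for uniform or Gaussian steps, we may take $\kappa=1$, so $c_*=\infty$. In particular Theorem \ref{T3} contains Theorem \ref{T1}. On the other hand, let $\xi=\pm6$ with probability $1/72$ each, and $\xi=0$ otherwise. Then $\E e^{tL_n}\ge(e^{36t}/72)^n$, so $\tau\le(\ln72)/36<1/8$. Thus \eqref{jss} can fail for large $c$ even when the steps are bounded and symmetric.

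We next leave the scale $\ln n$. Let $\ell_n$ be the essential infimum of $L_n$. For the simple walk, $\ell_n$ is the sum of $k^{-2}$ over odd $k\le n$, and tends to $\pi^2/8$.

\begin{theorem}\label{T4}
For the simple walk, let $y=y_n$ satisfy $1/n\ll y\ll n$ and $|y-\ln n|\gg\sqrt{\ln n}$. Then
\begin{equation}\label{whole}
-\ln P_n(\ell_n+y)\sim\frac{\bigl(\ln(ny)-y\bigr)^2}{8y}.
\end{equation}
For every step distribution with mean $0$ and variance $1$, and fixed $\eps>0$, \eqref{whole} holds when $\eps\le y\le(1-\eps)\ln n$.
\end{theorem}

By monotonicity, the tail of the simple walk is exponentially small when $y=O(1/n)$ or $y\ge\eps n$. By \eqref{unif}, it does not tend to zero when $y=\ln n+O(\sqrt{\ln n})$. Theorem \ref{T4} covers everything in between.

In logarithmic time, the Brownian analogue of $L_n$ is the energy of an Ornstein--Uhlenbeck process. The rate function of the energy is given by Bryc and Dembo \cite{BD}, and its exact tails by Bercu and Rouault \cite{BR}. The exponent $a(\gl)$ appears in \cite{JSS}, where \eqref{jss} is proved both from the urn and by coupling with Brownian motion. Both of those proofs set aside about $\ln^{10}n$ initial steps, and the constant $\Psi$ depends on precisely the initial steps. There is also a large deviation principle for the logarithmic empirical measure of $S_k/\sqrt k$, due to Heck \cite{Heck} and to March and Sepp\"al\"ainen \cite{MS}. It requires all moments of $\xi$ to be finite \cite{LS}, in contrast with Theorem \ref{T2}.

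We work with $Z_n(z)$ for complex $z$. The case $\tau>0$ is treated in \S\ref{sec:basic}, and general steps in \S\ref{sec:var}. The results have the form known as mod-$\phi$ convergence \cite{FMN}. In \S\ref{sec:inv} we turn them into tail estimates by the classical method of Bahadur and Ranga Rao \cite{BRR}. The negative results are proved in \S\ref{sec:sharp}, and Theorem \ref{T4} in \S\ref{sec:whole}.

\begin{remark}
We have no closed form for $\Psi$, although \S\ref{sec:basic} shows that \eqref{Psi} converges at a polynomial rate when $\tau>0$. We do not obtain exact asymptotics at $c=c_*$, and away from the scale $\ln n$ our results are logarithmic only.
\end{remark}

Throughout, $C$ and $\delta$ are positive constants that may change from line to line. They may depend on the step distribution and on quantities declared fixed.

\section{A Basic Case: Light Tails}\label{sec:basic}

We first check that the simple walk has $\tau=1/8$, by a standard Gaussian linearization (see e.g.\ \cite{HKZ}).

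\begin{proof}[Proof of Theorem \ref{T3}(i)]
Note that $\kappa\ge1$. Let $H$ be the matrix that maps $(\xi_k)_1^n$ to $(S_k/k)_1^n$. Then $\|H\|\le2$ by Hardy's inequality \cite{HLP}, and $\operatorname{tr}HH^T=\sum_1^n1/k$. Let $g$ be an independent standard Gaussian vector. For $0\le8\kappa t<1$,
\begin{align*}
\E e^{tL_n}&=\E\exp\Bigl(\sqrt{2t}\sum_k(H^Tg)_k\xi_k\Bigr)\le\E e^{\kappa t|H^Tg|^2}\\
&=\det(I-2\kappa tHH^T)^{-1/2}\le\exp\Bigl(\frac{\kappa t}{1-8\kappa t}\sum_{k=1}^n\frac1k\Bigr).\qedhere
\end{align*}
\end{proof}

Put $\Delta(z)=\Re a(z)-a(\Re z)$. The formula $\Re\sqrt w=\sqrt{(|w|+\Re w)/2}$ shows that, on each compact subset of $\{\Re z>-1/8\}$,
\begin{equation}\label{Delta}
\Delta(z)\ge\delta(\Im z)^2.
\end{equation}

\begin{theorem}\label{Tlight}
Suppose $\tau>0$. Then $n^{a(z)}Z_n(z)$ converges locally uniformly on $\{\Re z>-\tau,\ \Delta(z)<1/4\}$ to an analytic function $\Psi$, which is positive on $(-\tau,\infty)$. Moreover, on each compact subset of $\{\Re z>-\tau\}$,
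\begin{equation}\label{decay}
|Z_n(z)|\le Cn^{-a(\Re z)-\min(\Delta(z),1/4)}.
\end{equation}
\end{theorem}

\begin{remark}
We evaluate the solution of the Brownian problem along the walk. This gives a martingale up to errors of relative size $k^{-3/2}$, as long as $|S_k|\le k^{3/5}$. At the outset we only know that the relevant expectations grow polynomially. Each use of the approximate martingale lowers the power, until the correct one is reached.
\end{remark}

Fix $0<t_1<t_2<\tau$ and let $b_i=-a(-t_i)$. Thus $0<b_1<b_2<1/4$ and $t_i=b_i-2b_i^2$. Since $L_1=\xi_1^2$, we have $\E e^{t_2\xi^2}<\infty$. Define
\[
\omega_{k,\gamma}(x)=\exp\bigl(\gamma\min(x^2/k,\,k^{1/5})\bigr),\qquad
W_k(\gl,\gamma)=\E\bigl[e^{-\gl L_k}\omega_{k,\gamma}(S_k)\bigr].
\]

\begin{lemma}\label{Lpoly}
If $0<\gamma<b_2$, then $W_k(-t_2,\gamma)=O(k^C)$.
\end{lemma}

\begin{proof}
Write $t=t_2$ and $b=b_2$, and fix an integer $M>1$. Given $x$, let $x'$ be the nearest point of $[-k^{3/5},k^{3/5}]$, and let $h_j=x'(j/k)^{2b}$. Since $S_j^2\ge2h_jS_j-h_j^2$ and $h_jx\ge h_jx'$,
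\[
\ln\E\bigl[e^{t(L_{Mk}-L_k)}\mid S_k=x\bigr]\ge t\sum_{j=k+1}^{Mk}\frac{2h_jx'-h_j^2}{j^2}+\sum_{i=k+1}^{Mk}\ln\E e^{u_i\xi},
\]
where $u_i=2t\sum_{j=i}^{Mk}h_j/j^2=O(k^{-2/5})$. Now $\ln\E e^{u\xi}\sim u^2/2$ as $u\to0$. So the right-hand side is $(I_M+o(1))x'^2/k$ as $k\to\infty$, uniformly in $x$, where
\[
I_M=t\int_1^M\frac{2s^{2b}-s^{4b}}{s^2}\dd s+2t^2\int_1^M\Bigl(\int_s^Mr^{2b-2}\dd r\Bigr)^2\dd s.
\]
As $M\to\infty$, using $t=b(1-2b)$,
\[
I_M\to2b-\frac{t}{1-4b}+\frac{2b^2}{1-4b}=b.
\]
Choose $M$ with $I_M>\gamma$. For large $k$ the conditional expectation is then at least $\omega_{k,\gamma}(x)$, and hence $W_k(-t,\gamma)\le\E e^{tL_{Mk}}=O(k^C)$.
\end{proof}

Fix a compact rectangle $\cK\subset\{\Re z\ge-t_1\}$, symmetric about the real axis. Fix also $b_1<\gamma'<\gamma<b_2$ and $\beta\in\{0,\gamma'\}$. For $z\in\cK$ and $0<s\le n$, with $a=a(z)$ and $\rho=\rho(z)$, set
\begin{gather}
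\zeta=\frac{\rho-1+4\beta}{\rho+1-4\beta},\qquad\theta(s)=\zeta\Bigl(\frac sn\Bigr)^\rho,\qquad p(s)=-a+\frac{\rho\,\theta(s)}{2(1+\theta(s))},\notag\\
F(s,x)=\Bigl(\frac sn\Bigr)^a\frac{\sqrt{1+\zeta}}{\sqrt{1+\theta(s)}}\,e^{p(s)x^2/s}.\label{F}
\end{gather}
Since $\Re\rho>0$ and $4\beta<1$, we have $|\theta(s)|\le|\zeta|\le1-\delta$. Direct calculation gives $p(n)=\beta$, $sp'=p-2p^2+z$, and
\begin{equation}\label{pde}
\partial_sF+\tfrac12\partial_x^2F=\frac{zx^2}{s^2}F,\qquad F(n,x)=e^{\beta x^2/n}.
\end{equation}
At any point where $\Re p=\gamma'$ we have $s\Re p'\ge\gamma'-2\gamma'^2-t_1>0$. Since $p(n)\le\gamma'$, it follows that $\Re p\le\gamma'$ on $(0,n]$. Hence, for $0\le i,j\le3$,
\begin{equation}\label{deriv}
|\partial_s^i\partial_x^jF(s,x)|\le Cs^{-i-j/2}\bigl(1+|x|/\sqrt s\bigr)^{2i+j}(s/n)^{\Re a}e^{\gamma'x^2/s}.
\end{equation}
Let $F_k(x)=F(k,x)\one\{|x|\le k^{3/5}\}$.

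\begin{lemma}\label{Lstep}
For $2\le k\le n$, $z\in\cK$ and all real $x$,
\[
\bigl|\E\bigl[e^{-z(x+\xi)^2/k^2}F_k(x+\xi)\bigr]-F_{k-1}(x)\bigr|\le Ck^{-3/2}(k/n)^{\Re a}\omega_{k-1,\gamma}(x).
\]
\end{lemma}

\begin{proof}
Both $F_{k-1}(x)$ and the variable inside the expectation are bounded by $C(k/n)^{\Re a}e^{\gamma'k^{1/5}}$. This settles bounded $k$. It also settles $|x|\ge\eta k^{3/5}$, where $\eta\in(0,1)$ is fixed with $\gamma\eta^2>\gamma'$.

Let $k$ be large and $|x|<\eta k^{3/5}$. Put $g(y)=e^{-zy^2/k^2}F(k,y)$ and $\Omega=(k/n)^{\Re a}e^{\gamma x^2/k}$. If $|y-x|\le k^{1/4}$ and $k-1\le s\le k$, then $|y|\le(k-1)^{3/5}$ and $y^2/s=x^2/k+O(1)$. Since $\gamma>\gamma'$, \eqref{deriv} gives $g^{(j)}(y)=O(k^{-j/2}\Omega)$ for such $y$ and $j\le3$. The event $|\xi|>k^{1/4}$ has probability $O(e^{-t_2\sqrt k})$, which outweighs $e^{\gamma'k^{1/5}}$. By Taylor's formula, the expectation is therefore $g(x)+\frac12g''(x)+O(k^{-3/2}\Omega)$. Finally, \eqref{deriv} and \eqref{pde} give
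\begin{align*}
g(x)+\tfrac12g''(x)&=\Bigl(F+\tfrac12\partial_x^2F-\frac{zx^2}{k^2}F\Bigr)(k,x)+O(k^{-2}\Omega)\\
&=(F-\partial_sF)(k,x)+O(k^{-2}\Omega)=F_{k-1}(x)+O(k^{-2}\Omega).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tlight}]
Let $\gl=\Re z$. Lemma \ref{Lstep} bounds the increments of $k\mapsto\E[e^{-zL_k}F_k(S_k)]$. Also $|\omega_{n,\beta}-F_n|\le Cn^{-3/2}\omega_{n,\gamma}$. Summing, we obtain for $1\le m\le n$
\begin{multline}\label{tele}
\bigl|\E[e^{-zL_n}\omega_{n,\beta}(S_n)]-\E[e^{-zL_m}F_m(S_m)]\bigr|\\
\le C\sum_{k=m}^nk^{-3/2}(k/n)^{\Re a(z)}W_k(\gl,\gamma).
\end{multline}

First take $z=\gl$ real, $\beta=\gamma'$ and $m=1$. Then
\[
n^{a(\gl)}W_n(\gl,\gamma')\le C+C\sum_{k=1}^nk^{-3/2}\,k^{a(\gl)}W_k(\gl,\gamma).
\]
So a bound $k^{a(\gl)}W_k(\gl,\gamma)=O(k^q)$ implies the same bound with $\gamma'$ in place of $\gamma$ and $\max(q-1/4,0)$ in place of $q$. Lemma \ref{Lpoly} supplies an initial $q$. After finitely many steps we reach a $\gamma\in(b_1,b_2)$ with
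\begin{equation}\label{W}
W_k(\gl,\gamma)\le Ck^{-a(\gl)},\qquad\gl\in\cK\cap\mathbb R.
\end{equation}

Now use this $\gamma$, with $\beta=0$ and any $z\in\cK$. Then \eqref{tele} becomes
\begin{equation}\label{tele2}
\bigl|n^{a(z)}Z_n(z)-n^{a(z)}\E[e^{-zL_m}F_m(S_m)]\bigr|\le C\sum_{k=m}^nk^{\Delta(z)-3/2}.
\end{equation}
The case $m=1$ gives \eqref{decay}.

Suppose $\Delta(z)\le1/4$, so that the right-hand side of \eqref{tele2} is $O(m^{-1/4})$. Choose $\eps>0$ so small that $(m/n)^{\Re\rho}\le1/m$ whenever $m\le n^\eps$ and $z\in\cK$. For such $m$, by \eqref{F},
\[
n^aF_m(x)=\sqrt{1+\zeta}\;m^ae^{-ax^2/m}\,\one\{|x|\le m^{3/5}\}\bigl(1+O(m^{-4/5})\bigr).
\]
The main term does not depend on $n$. Since $-\Re a\le b_1<\gamma$, \eqref{W} shows that the error term contributes $O(m^{\Delta(z)-4/5})$ to \eqref{tele2}. Thus
\[
n^{a(z)}Z_n(z)=\Psi_m(z)+O(m^{-1/4}),\qquad m\le n^\eps,
\]
with $\Psi_m$ independent of $n$. By Cauchy's criterion there is a limit $\Psi$, and
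\begin{equation}\label{rate}
n^{a(z)}Z_n(z)=\Psi(z)+O(n^{-\eps/4})
\end{equation}
uniformly. Since $t_1$ and $\cK$ are arbitrary, only positivity remains.

As $\Psi$ is analytic and $\Psi(0)=1$, its real zeros are isolated. Off these zeros, the convex functions $\ln Z_n(\gl)/\ln n$ converge to $-a(\gl)$. By convexity they do so on all of $(-\tau,\infty)$. At a zero of $\Psi$ this would contradict \eqref{rate}.
\end{proof}

\section{General Steps}\label{sec:var}

\begin{theorem}\label{Tvar}
For every step distribution with mean $0$ and variance $1$, $e^{A_n(z)}Z_n(z)$ converges locally uniformly on $\{\Re z>0\}$ to an analytic function $\widetilde\Psi$, which is positive on $(0,\infty)$.
\end{theorem}

\begin{remark}
With only two moments the errors are summable, but have no power of $k$ to spare. We therefore cannot replace $e^{-zL_k}$ by its modulus, as we did in \eqref{tele}. Instead we compare transfer operators in norm. As in Ruelle's work \cite{Ruelle}, they act on analytic functions. The diffusive rescaling widens the domain of analyticity, and this pays for the derivatives used in Lindeberg's replacement argument.
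\end{remark}

Fix a compact rectangle $\cK\subset\{\Re z>0\}$, symmetric about the real axis. All estimates in this section are uniform in $z\in\cK$. For complex $w$,
\begin{equation}\label{sector}
\Re(zw^2)\ge\delta(\Re w)^2-C(\Im w)^2.
\end{equation}
Let $\mathcal B$ be the Banach space of bounded analytic functions on the strip $|\Im x|<1$, with the supremum norm. Let $B$ be a standard Brownian motion. For $1\le m<n$, $r>1$ and $0\le v\le1$, put $s_k=x\sqrt m+S_k-S_m$ and $Y(u)=x+\sqrt v\,B(u-1)$, and define
\begin{align*}
T_{m,n}f(x)&=\E\Bigl[\exp\Bigl(-z\sum_{k=m+1}^n\frac{s_k^2}{k^2}\Bigr)f\Bigl(\frac{s_n}{\sqrt n}\Bigr)\Bigr],\\
G_{r,v}f(x)&=\E\Bigl[\exp\Bigl(-z\int_1^r\frac{Y(u)^2}{u^2}\dd u\Bigr)f\Bigl(\frac{Y(r)}{\sqrt r}\Bigr)\Bigr].
\end{align*}
By \eqref{sector}, these are uniformly bounded operators on $\mathcal B$.

\begin{lemma}\label{Llind}
Fix $R\ge4$. If $Rm\le n\le R^2m$, then $\|T_{m,n}-G_{n/m,v(m)}\|\le C\eps(m)$, where
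\[
\eps(m)=m^{-1/2}+\E\min\bigl(|\xi|^3m^{-1/2},\,|\xi|m^{1/2}\bigr).
\]
Moreover, $\sum_j\eps(R^j)<\infty$.
\end{lemma}

\begin{proof}
Fix $x$ in the strip and $f$ with $\|f\|\le1$. Regard the integrand of $T_{m,n}f(x)$ as a function $h(w)$ of one step $w$, the other steps being arbitrary real numbers. If $|\Im w|<\sqrt m$, then $|\Im s_k|<2\sqrt m\le\sqrt n$ for all $k$. So $h$ is analytic there, and $|h|\le C$ by \eqref{sector}. Cauchy's estimates give $|h^{(j)}|\le Cm^{-j/2}$ on the real line for $j\le3$. Hence, for real $w$,
\begin{multline*}
h(w)=h(0)+h'(0)w+\tfrac12h''(0)w^2\one\{w^2\le m\}\\
+O\bigl(\min(|w|^3m^{-3/2},\,|w|m^{-1/2})\bigr).
\end{multline*}
If $\xi'\sim N(0,v(m))$, then $\E h(\xi')=h(0)+\frac12h''(0)v(m)+O(m^{-3/2})$. Thus $\E h(\xi)-\E h(\xi')=O(\eps(m)/m)$. Replacing the $n-m$ steps one at a time by copies of $\xi'$ changes $T_{m,n}f(x)$ by $O(\eps(m))$.

We may now take $s_k=\sqrt m\,Y(k/m)$, with $v=v(m)$ and $r=n/m$. The sum in $T_{m,n}$ is then a Riemann sum $Q'$, of mesh $1/m$, for the integral $Q$ in $G_{r,v}$. So $(\E|Q-Q'|^2)^{1/2}\le Cm^{-1/2}(1+|x|^2)$. By \eqref{sector}, $\Xi=\max(|e^{-zQ}|,|e^{-zQ'}|)$ is bounded. It is at most $Ce^{-\delta(\Re x)^2}$ unless $\max_{u\le r}|B(u)|>|\Re x|/2$, an event of probability at most $Ce^{-\delta(\Re x)^2}$. Since $|e^{-zQ}-e^{-zQ'}|\le|z|\,|Q-Q'|\,\Xi$, the Cauchy--Schwarz inequality bounds the remaining error by $Cm^{-1/2}$.

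The last claim holds because $\sum_j\min(|w|R^{-j/2},R^{j/2}/|w|)$ is bounded for $w\ne0$, and $\E\xi^2<\infty$.
\end{proof}

For $\frac12\le v\le1$, and with $a=a(zv)$ and $\rho=\rho(zv)$, define
\[
\Pi_vf(x)=e^{-ax^2/v}\sqrt{\frac{\rho}{2\pi v}}\int_{-\infty}^\infty e^{-(\rho+1)y^2/(4v)}f(y)\dd y.
\]
Since $\Re a\ge\delta$, the map $v\mapsto\Pi_v$ is bounded and Lipschitz in operator norm. Since $a+(\rho+1)/4=\rho/2$, we have $\Pi_v^2=\Pi_v$.

\begin{lemma}\label{Lmehler}
There is an integer $R\ge4$ such that, for $r\ge R$ and $\frac12\le v\le1$,
\[
r^{a(zv)}G_{r,v}=\Pi_v+N_{r,v},\qquad\Pi_vN_{r,v}=N_{r,v}\Pi_v=0,\qquad\|N_{r,v}\|\le\tfrac12.
\]
\end{lemma}

\begin{proof}
Let first $z$ and $x$ be real. The process $e^{-t/2}Y(e^t)$ has generator $\mathcal L=\frac v2\partial_y^2-\frac y2\partial_y$, and $\phi(y)=e^{-ay^2/v}$ satisfies $(\mathcal L-zy^2)\phi=-a\phi$. The transform by $\phi$ is the Ornstein--Uhlenbeck process with drift $-\rho y/2$. With $q=r^{-\rho/2}$, this gives Mehler's formula
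\begin{multline*}
r^aG_{r,v}f(x)=\sqrt{\frac{\rho}{2\pi v(1-q^2)}}\\
\times\int_{-\infty}^\infty\exp\Bigl(\frac{a(y^2-x^2)}v-\frac{\rho(y-qx)^2}{2v(1-q^2)}\Bigr)f(y)\dd y.
\end{multline*}
If $r$ is large, the real part of the exponent is at most $C-\delta((\Re x)^2+y^2)$, for all $z\in\cK$ and all $x$ in the strip. The formula therefore extends to these values by analytic continuation. At $q=0$ the right-hand side is $\Pi_vf(x)$, and differentiation in $q$ gives $\|r^aG_{r,v}-\Pi_v\|\le C|q|$, which tends to $0$ as $r\to\infty$. Finally, $G_{r,v}G_{r',v}=G_{rr',v}$ by the Markov property. Letting $r'$ or $r$ tend to infinity gives $N_{r,v}\Pi_v=\Pi_vN_{r,v}=0$.
\end{proof}

What remains is a perturbation argument of Levinson type; cf.\ \cite{BL}.

\begin{proof}[Proof of Theorem \ref{Tvar}]
Let $m_j=R^j$ and $v_j=v(m_j)$, and consider only $j$ with $v_j\ge\frac12$. Write $\Pi_j=\Pi_{v_j}$ and $N_j=N_{R,v_j}$. The numbers $\eta_j=\eps(m_j)+v_{j+1}-v_j$ are summable. Since $A_{m_{j+1}}(z)-A_{m_j}(z)=a(zv_j)\ln R+O(\eta_j)$, the two lemmas give
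\[
U_j:=e^{A_{m_{j+1}}(z)-A_{m_j}(z)}T_{m_j,m_{j+1}}=\Pi_j+N_j+O(\eta_j),
\]
and also $\Pi_{j+1}=\Pi_j+O(\eta_j)$.

Start from any index $i$ and any bounded linear functional $\nu_i$ on $\mathcal B$, and let $\nu_{j+1}=\nu_jU_j$. Put $\nu_j'=\nu_j\Pi_j$ and $\nu_j''=\nu_j-\nu_j'$. Then
\[
\nu'_{j+1}=\nu'_j+O(\eta_j\|\nu_j\|),\qquad\nu''_{j+1}=\nu''_jN_j+O(\eta_j\|\nu_j\|).
\]
So $\|\nu_j'\|+\|\nu_j''\|$ grows by a factor at most $1+C\eta_j$ in each step, and $\|\nu_j\|\le C\|\nu_i\|$. It follows that $\nu_j''\to0$, and that $\nu_j'$ converges to a limit $\nu_\infty$ with
\begin{equation}\label{nu}
\|\nu_\infty-\nu_i\Pi_i\|\le C\|\nu_i\|\sum_{j\ge i}\eta_j.
\end{equation}
Here $C$ does not depend on $i$.

By the Markov property, this applies to
\[
\nu_j(f)=e^{A_{m_j}(z)}\E\bigl[e^{-zL_{m_j}}f(S_{m_j}/\sqrt{m_j})\bigr].
\]
Given $n$, choose $j$ with $m_{j+1}\le n<m_{j+2}$. Using the two lemmas on the last block,
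\[
e^{A_n(z)}Z_n(z)=\nu_j\bigl((\Pi_j+N_{n/m_j,v_j})1\bigr)+o(1)=\nu'_j(1)+O(\|\nu_j''\|)+o(1).
\]
This converges to $\widetilde\Psi(z):=\nu_\infty(1)$, uniformly on $\cK$.

Let now $z$ be real. Then $f_j=U_i\cdots U_{j-1}1$ is non-negative on $\mathbb R$, and $\Pi_i1\ge2\delta$ on $[-1,1]$ for all $i$. Apply \eqref{nu} to evaluation at $x\in[-1,1]$. If $i$ is large enough, then $\lim_jf_j\ge\delta$ on $[-1,1]$. By Fatou's lemma,
\[
\widetilde\Psi(z)\ge\delta e^{A_{m_i}(z)}\E\bigl[e^{-zL_{m_i}};\,S_{m_i}^2\le m_i\bigr],
\]
which is positive because $\E S_{m_i}^2=m_i$.
\end{proof}

\section{From Transforms to Tails}\label{sec:inv}

The next lemma is a version of the Bahadur--Ranga Rao argument (cf.\ \cite{BRR,CS}), with a local limit theorem in the manner of Stone \cite{Stone}. Let $\mu(\theta)=e^{\theta^2/2}\Phi(-\theta)$, and recall that $\mu(\theta)\sim1/(\theta\sqrt{2\pi})$ as $\theta\to\infty$.

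\begin{lemma}\label{Linv}
Let $\gl_n,x_n,V_n$ be real, with $\gl_n$ bounded, $Z_n(\gl_n)<\infty$ and $V_n\to\infty$. Put $\varphi_n(u)=e^{\ii ux_n}Z_n(\gl_n+\ii u)/Z_n(\gl_n)$, and suppose that
\begin{enumerate}
\item[(a)] $\varphi_n(w/\sqrt{V_n})\to e^{-w^2/2}$ for every real $w$;
\item[(b)] on each bounded interval, $|\varphi_n(u)|\le Ce^{-\delta u^2V_n}$ for large $n$.
\end{enumerate}
If $\gl_n\ge0$, then
\[
\Pr[L_n\le x_n]\sim Z_n(\gl_n)e^{\gl_nx_n}\mu\bigl(|\gl_n|\sqrt{V_n}\bigr).
\]
If $\gl_n\le0$, the same holds for $\Pr[L_n\ge x_n]$.
\end{lemma}

\begin{proof}
The two cases are symmetric, so let $\gl_n\ge0$. Let $Y_n$ have the law of $x_n-L_n$ under the measure with density $e^{-\gl_nL_n}/Z_n(\gl_n)$. Its characteristic function is $\varphi_n$, and
\[
\Pr[L_n\le x_n]=Z_n(\gl_n)e^{\gl_nx_n}\,\E[e^{-\gl_nY_n};\,Y_n\ge0].
\]
Passing to subsequences, assume $\gl_n\sqrt{V_n}\to\theta\in[0,\infty]$. If $\theta<\infty$, the last expectation tends to $\mu(\theta)$ by (a).

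Let $\theta=\infty$. Suppose that $g$ is continuous and integrable, with a compactly supported Fourier transform. Fourier inversion, (a), (b) and dominated convergence give, uniformly in $y$,
\[
\sqrt{V_n}\,\E g(Y_n-y)=\Phi'\bigl(y/\sqrt{V_n}\bigr)\int g+o(1).
\]
The indicator of an interval lies between two such functions whose integrals are arbitrarily close \cite{Vaaler}. So the formula also holds for $g=\one_{[0,h)}$, with $h>0$ fixed. Since $\gl_n\sqrt{V_n}\to\infty$,
\[
\sum_{j\ge0}e^{-\gl_njh}\Pr[jh\le Y_n<(j+1)h]\sim\frac{h}{\sqrt{2\pi V_n}\,(1-e^{-\gl_nh})}.
\]
Up to factors $e^{O(h)}$, the left side is $\E[e^{-\gl_nY_n};Y_n\ge0]$ and the right side is $1/(\gl_n\sqrt{2\pi V_n})$. Let $h\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(ii) and Theorem \ref{T1}]
Theorem \ref{Tlight} gives \eqref{Psi}. Let $c=c_n$ converge to a point of $(0,c_*)$; then $\gl_c$ converges to a point of $(-\tau,\infty)$. Take $\gl_n=\gl_c$, $x_n=c\ln n$ and $V_n=4c^3\ln n$. Condition (a) follows from Theorem \ref{Tlight} and Taylor's formula for $a$. Condition (b) follows from \eqref{decay}, \eqref{Delta} and $\Psi>0$. With $\theta=\sqrt{2K(c)\ln n}$ we have $|\gl_c|\sqrt{V_n}=\frac{1+c}2\theta$, so
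\[
P_n(c\ln n)\sim\Psi(\gl_c)e^{-\theta^2/2}\mu\bigl(\tfrac{1+c}2\theta\bigr).
\]
Either $\theta\to\infty$ or $c\to1$, and in both cases $\mu(\frac{1+c}2\theta)\sim\frac2{1+c}\mu(\theta)$. This proves \eqref{unif}, and \eqref{exact} is a special case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $c=c_n$ converge to a point of $(0,1)$. Since $v(s)\to1$, we have $A_n/\ln n\to a$ locally uniformly on $\{\Re z>0\}$, together with all derivatives. As $A_n$ is concave on $[0,\infty)$, the maximizer $\gl_n$ in $J_n(c)$ satisfies $\gl_n=\gl_c+o(1)$ and $A_n'(\gl_n)=c\ln n$. Moreover $V_n:=-A_n''(\gl_n)\sim4c^3\ln n$. With $x_n=c\ln n$, Theorem \ref{Tvar} and Taylor's formula give (a). For bounded $u$, the same theorem gives
\[
|\varphi_n(u)|\le C\exp\Bigl(-\int_1^n\Delta\bigl((\gl_n+\ii u)v(s)\bigr)\frac{\dd s}s\Bigr),
\]
and (b) follows from \eqref{Delta}. Lemma \ref{Linv} now yields \eqref{general}.

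Next consider
\[
E_n(z):=a(z)\ln n-A_n(z)=\int_1^n\bigl(a(z)-a(zv(s))\bigr)\frac{\dd s}s.
\]
If $\E\,\xi^2\ln^+|\xi|<\infty$, then $D_n$ is bounded, so $E_n$ converges locally uniformly. Theorem \ref{Tvar} then holds with $a(z)\ln n$ in place of $A_n(z)$, which gives \eqref{Psi}. The argument above then gives \eqref{exact}, locally uniformly.

Otherwise $D_n\to\infty$, and $E_n(\gl)\sim\gl a'(\gl)D_n$ locally uniformly in $\gl>0$. Evaluating each of the two maxima at the maximizer of the other, we find
\[
E_n(\gl_n)\le K(c)\ln n-J_n(c)\le E_n(\gl_c).
\]
Both bounds are $(c\gl_c+o(1))D_n$, which proves \eqref{slow}. Finally $D_n=o(\ln n)$, so \eqref{jss} holds.
\end{proof}

\section{Sharpness}\label{sec:sharp}

Beyond $c_*$, the walk does better by collecting part of $L_n$ very early, and the rest at rate $c_*$. The next lemma handles the second part.

\begin{lemma}\label{Lblock}
Let $b\ge1$ and $\eps>0$. There is an integer $R\ge2$ such that, for all large $m$ and all $|x|\le3\sqrt m$,
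\[
\Pr\bigl[L_{Rm}-L_m>b\ln R,\ |S_{Rm}|<3\sqrt{Rm}\bigm|S_m=x\bigr]\ge R^{-K(b)-\eps}.
\]
\end{lemma}

\begin{proof}
Let $T=\ln R$. Let $\mathbf P$ be the law on $[0,T]$ of the solution of $\dd X_t=-\frac12X_t\dd t+\dd B_t$, and let $\mathcal E=\{\int_0^TX_t^2\dd t>bT,\ |X_T|<3\}$. This event is open. By Donsker's theorem, applied along subsequences on which $x/\sqrt m$ converges, it suffices to show that $\mathbf P(\mathcal E)\ge2R^{-K(b)-\eps}$ whenever $|X_0|\le3$.

Choose $b'>b$ with $K(b')<K(b)+\eps$. Let $\mathbf Q$ be the law obtained by changing the drift to $-\vartheta X_t$, where $\vartheta=1/(2b')$. By Girsanov's theorem,
\[
\ln\frac{\dd\mathbf P}{\dd\mathbf Q}=\tfrac12\bigl(\vartheta-\tfrac12\bigr)(X_T^2-X_0^2-T)-\tfrac12\bigl(\tfrac14-\vartheta^2\bigr)\int_0^TX_t^2\dd t.
\]
Under $\mathbf Q$, as $T\to\infty$, $T^{-1}\int_0^TX_t^2\dd t\to b'$ in probability and $\mathbf Q(|X_T|<3)$ is bounded below, uniformly in $|X_0|\le3$. So on a subset of $\mathcal E$ with $\mathbf Q$-probability bounded below, the logarithm above is $-(K(b')+o(1))T$. Take $R$ large.
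\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(iii)]
Here $\tau<1/8$ and $\gl_{c_*}=-\tau$. Since $K'(c_*)=\tau$ and $K$ is strictly convex, the strict inequality in \eqref{beyond} holds. For $0<t<\tau$, Markov's inequality and Theorem \ref{Tlight} give $\Pr[L_n\ge c\ln n]\le Cn^{-tc-a(-t)}$. Letting $t\uparrow\tau$ gives the upper bound, which is trivial if $\tau=0$.

For the lower bound fix $t\in(\tau,1/8)$ and $\eps\in(0,1/2)$. For every $M$ there are $n\ge2$ and $x\ge M\ln n$ with $\Pr[L_n\ge x]\ge e^{-tx}$. Indeed, otherwise $\E e^{t'L_n}$ would grow at most polynomially for all $t'<t$. Put $N=\lfloor e^{x/(c-c_*)}\rfloor$ and $m=\lceil N^\eps\rceil$. As $M\to\infty$, we have $N\to\infty$ and $n=N^{o(1)}$.

Condition on the first $n$ steps, and suppose $L_n\ge x$. If $S_n^2>m$, then already $L_N\ge m/n^2\ge c\ln N$. If not, Chebyshev's inequality gives $|S_m|\le3\sqrt m$ with probability at least $3/4$. Apply Lemma \ref{Lblock}, with $b=c_*/(1-2\eps)$, to $\lfloor\log_R(N/m)\rfloor$ consecutive blocks. With conditional probability at least $N^{-K(b)-\eps}$ we get $L_N-L_m\ge c_*\ln N$, and then $L_N\ge x+c_*\ln N\ge c\ln N$. Hence, along these $N$,
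\[
\Pr[L_N\ge c\ln N]\ge N^{-t(c-c_*)-K(b)-\eps-o(1)}.
\]
Let $\eps\to0$ and $t\downarrow\tau$.
\end{proof}

In the next theorem only, we drop the standing assumptions on $\xi$.

\begin{theorem}\label{Tnec}
If $\E\xi^2=\infty$, or if $\E\xi^2<\infty$ and $\E\xi\ne0$, then $\Pr[L_n\le c\ln n]=O(n^{-q})$ for all $c,q>0$.
\end{theorem}

\begin{proof}
Fix $M$, and let $N_m(x)$ be the number of $k\in[1,m]$ with $|x+S_k|\le M\sqrt m$. We claim that $\sup_x\E N_m(x)=o(m)$. In the second case this follows from Chebyshev's inequality, since only $O(m^{2/3})$ indices have $|x+k\E\xi|\le m^{2/3}$. In the first case let $\varphi$ be the characteristic function of $\xi$. By Fatou's lemma, $m(1-|\varphi(u/\sqrt m)|^2)\to\infty$ for $u\ne0$. So, with $g\sim N(0,1)$, dominated convergence gives
\[
\frac1m\sum_{k=1}^m\E e^{-(x+S_k)^2/(2m)}\le\E\,\frac1m\sum_{k=1}^m|\varphi(g/\sqrt m)|^k\to0,
\]
and the claim follows.

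If $N_m(x)\le m/2$, then $\sum_{k=1}^m(x+S_k)^2/(m+k)^2\ge M^2/8$. As $M$ is arbitrary, $\sup_x\E[e^{-(L_{2m}-L_m)}\mid S_m=x]\to0$. Multiplying over dyadic blocks, $Z_n(1)$ is smaller than every power of $n$. Finally, $\Pr[L_n\le c\ln n]\le n^cZ_n(1)$.
\end{proof}

\section{The Whole Range}\label{sec:whole}

Choose $D$ and $p>0$ such that $[0,D]$ and $[-D,0]$ both contain $\xi$ with probability at least $p$. At the cost of a factor $p$ per step, we can \emph{steer} the walk: each step is required to have length at most $D$ and to point towards the origin. Steering from time $k_0$ keeps $|S_k|\le\max(|S_{k_0}|,D)$. In particular, $\ell_n$ increases to a finite limit $\ell$.

The following lemma uses the block method familiar from small deviation theory \cite{Mog}.

\begin{lemma}\label{Llarge}
Let $\sigma=\sigma_n\to\infty$. Assume that $\sigma=O(\ln n)$, or that the walk is simple and $\sigma=o(n)$. Then
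\[
\ln\E e^{-\sigma^2(L_n-\ell_n)/2}\sim-\Gamma,\qquad\text{where }\Gamma=\frac\sigma2\ln\frac n\sigma.
\]
\end{lemma}

\begin{proof}
Fix $T\ge2$. For Brownian motion started at $x$, the Cameron--Martin formula gives
\[
\E_xe^{-\frac12\int_0^TB^2}=(\cosh T)^{-1/2}e^{-x^2(\tanh T)/2}\le\sqrt2\,e^{-T/2}.
\]
By Girsanov's theorem, the same expectation restricted to $|B_T|<1$ equals $e^{-(T+x^2)/2}\E_x[e^{X_T^2/2};|X_T|<1]$, where $\dd X_t=-X_t\dd t+\dd B_t$. For $|x|\le1$ this is at least $2c_0e^{-T/2}$, with $c_0>0$ absolute.

Put $\Xi=\exp\bigl(-\frac{\vartheta T^2}{2d^2}\sum_{i=1}^d(x+S_i)^2\bigr)$. If $d$ is large enough and $\vartheta$ is close enough to $1$, then
\begin{equation}\label{blocks}
\begin{aligned}
\E\,\Xi&\le2e^{-T/2}&&\text{for all }x,\\
\E\bigl[\Xi;\,|x+S_d|\le\sqrt{d/T}\bigr]&\ge c_0e^{-T/2}&&\text{for }|x|\le\sqrt{d/T}.
\end{aligned}
\end{equation}
This follows from Donsker's theorem along subsequences on which $x/\sqrt d$ converges; if $|x|/\sqrt d\to\infty$, then $\E\,\Xi\to0$.

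Fix a large $M\ge T$. Define $m_0=\lceil M\sigma\rceil$, $d_j=\lfloor Tm_j/\sigma\rfloor$ and $m_{j+1}=m_j+d_j$. The $d_j$ are non-decreasing and at least $TM/2$. For $m_j<k\le m_{j+1}$,
\[
\sigma^2/k^2=\bigl(1+O(1/M)+o(1)\bigr)T^2/d_j^2,
\]
and the number of blocks between $m_0$ and $n$ is $(1+O(1/M)+o(1))\,2\Gamma/T$. We multiply \eqref{blocks} over the blocks, omitting the last one for the upper bound and completing it for the lower bound. For large $n$, and with $C$ absolute, this shows that
\[
\ln\E\bigl[e^{-\sigma^2(L_n-L_{m_0})/2}\mid S_{m_0}=x\bigr]
\]
is at most $-(1-C/T)\Gamma$ for all $x$, and at least $-(1+C/T)\Gamma$ for $|x|\le\sqrt{M/2}$. Since $T$ is arbitrary, it remains to show that the first $m_0$ steps are negligible.

For the upper bound use $L_{m_0}\ge\ell_{m_0}$. The loss $\sigma^2(\ell_n-\ell_{m_0})$ is $O(\sigma)$ for the simple walk and $o(\sigma^2)$ in general. Under our assumptions it is $o(\Gamma)$.

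For the lower bound, the simple walk has $L_{m_0}=\ell_{m_0}\le\ell_n$ and $|S_{m_0}|\le1$ with probability at least $2^{-m_0}=e^{-o(\Gamma)}$. For a general walk fix $\eta>0$, and then a large $N$. The event $L_N\le\ell+\eta$ has positive probability. On it, $S_k^2\le\eta k$ for some $k\in[\sqrt N,N]$, as otherwise $L_N\ge\frac\eta3\ln N$. So there is a fixed $k_0\ge D^2/\eta$ with
\[
\Pr[L_{k_0}\le\ell+\eta,\ S_{k_0}^2\le\eta k_0]>0.
\]
Take $M\ge2\eta k_0$, and steer from time $k_0$. With probability $e^{-O(m_0)}=e^{-o(\Gamma)}$ we get $|S_{m_0}|\le\sqrt{M/2}$ and $L_{m_0}\le\ell+2\eta$. The loss is at most $(\eta+o(1))\sigma^2=O(\eta\Gamma)$, and $\eta$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Passing to subsequences, assume $y/\ln n\to c\in[0,\infty]$.

\emph{The case $0<c<\infty$.} Let $x=\ell_n+y$. Since $\ell_n$ and $\ln y$ are both $o(|y-\ln n|)$,
\[
K\Bigl(\frac x{\ln n}\Bigr)\ln n=\frac{(\ln n-x)^2}{8x}\sim\frac{(\ln(ny)-y)^2}{8y}\to\infty.
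\]
The result follows from \eqref{unif} for the simple walk, and from Theorem \ref{T2} in general.

\emph{The case $c=0$.} Put $h=\ln(ny)$ and $s=h^2/(8y)$. Then $h\to\infty$ and $y=o(h)$, so $s\to\infty$ and the right-hand side of \eqref{whole} is $\sim s$. Let $X=(L_n-\ell_n)/y$. For fixed $\theta>0$, Lemma \ref{Llarge} applies with $\sigma=\sqrt\theta\,h/(2y)$, and $\ln(n/\sigma)\sim h$. Hence
\begin{equation}\label{small}
s^{-1}\ln\E e^{-\theta sX}\to-2\sqrt\theta.
\end{equation}
Markov's inequality with $\theta=1$ gives $\Pr[X\le1]\le e^{-(1+o(1))s}$. Now fix $\theta>1$ and tilt by $e^{-\theta sX}$. Under the tilted measure $X\to\theta^{-1/2}<1$ in probability, by \eqref{small} and Markov's inequality. Undoing the tilt gives $\Pr[X\le1]\ge e^{-(\sqrt\theta+o(1))s}$. Let $\theta\downarrow1$.

\emph{The case $c=\infty$.} The walk is simple, and we must show that $-\ln\Pr[L_n\ge x]\sim x/8$ when $\ln n\ll x\ll n$. Since $\tau=1/8$, Markov's inequality gives $\Pr[L_n\ge x]\le e^{-(1/8-o(1))x}$.

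For the converse fix $\eps>0$. The constant in Hardy's inequality is sharp \cite{HLP}. So there is a continuous $g$ on $[0,1]$, vanishing near $0$, such that $\int_0^1g^2<1$ while $u(s)=\int_s^1g(r)r^{-1}\dd r$ has $\int_0^1u^2>4-\eps$. By the Cauchy--Schwarz inequality, $L_n\ge Y_n^2$ for large $n$, where
\[
Y_n=\frac1{\sqrt n}\sum_{k=1}^ng\Bigl(\frac kn\Bigr)\frac{S_k}k=\frac1{\sqrt n}\sum_{i=1}^nu_{n,i}\,\xi_i
\]
and $u_{n,i}=u(i/n)+o(1)$ uniformly. Since $x=o(n)$, for every real $\theta$,
\[
\frac1x\ln\E e^{\theta\sqrt x\,Y_n}=\frac1x\sum_{i=1}^n\ln\cosh\bigl(\theta u_{n,i}\sqrt{x/n}\bigr)\to\frac{\theta^2}2\int_0^1u^2.
\]
The G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ} gives $\ln\Pr[Y_n\ge\sqrt x]\sim-x/(2\int_0^1u^2)$. Let $\eps\to0$.
\end{proof}

\end{document}
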